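\documentclass[12pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}{Lemma}
\numberwithin{lemma}{section}
\numberwithin{equation}{section}

\renewcommand{\H}{{\mathcal H}}
\renewcommand{\L}{{\mathcal L}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\W}{{\mathbf W}}
\newcommand{\tW}{{\tilde W}}
\newcommand{\tQ}{{\tilde Q}}
\newcommand{\tG}{{\tilde G}}
\newcommand{\tK}{{\tilde K}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{A short proof of the NLS approximation for two dimensional deep gravity waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ifrim and Tataru proved that two dimensional gravity waves in deep water follow the cubic nonlinear Schr\"odinger equation (NLS) on the cubic time scale, for wave packets with an $H^3$ envelope. We give a short proof of their theorem which uses no result about water waves other than local well-posedness. It rests on one energy estimate, for the difference between the holomorphic velocity potential and the holomorphic position.
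\end{abstract}

\maketitle

\section{Introduction}

Consider an incompressible, irrotational, two dimensional fluid of infinite depth, with gravity and no surface tension. A wave packet on its surface with amplitude $\epsilon$ and spectral width $\epsilon$ changes shape over times of order $\epsilon^{-2}$, and its envelope then obeys the cubic NLS equation. This was found formally by Zakharov~\cite{Z} and first proved by Totz and Wu~\cite{TW}. Ifrim and Tataru~\cite{IT} gave a shorter proof in holomorphic coordinates, which needs only an $H^3$ envelope. For finite depth see \cite{DSW,Du}, and for a recent adaptation of \cite{IT} to hydroelastic waves see \cite{WY}.

These proofs first construct an accurate approximate solution, and then show that it is stable. In \cite{IT} the construction uses a cubic normal form and its formal inverse. The stability argument uses the cubic energy estimates of Hunter, Ifrim and Tataru~\cite{HIT}, for both the full and the linearized equation, along a one parameter family of solutions. An interpolation then loses a power of $\epsilon$, which is recovered by a further energy estimate.

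Here we need none of these steps. We show directly that the exact solution remains a wave packet. After that the NLS equation can be read off at unit frequency, where loss of derivatives does not matter.

\subsection{Water waves in holomorphic coordinates}

We use the formulation of \cite{HIT,IT}. A function on the line is called \emph{holomorphic} if its Fourier transform is supported in $(-\infty,0]$, and \emph{antiholomorphic} if its conjugate is holomorphic. The orthogonal projections onto these two classes are $P$ and $\bar P = I-P$. We set $D = -i\partial_\alpha$, so that $|D| = i\partial_\alpha$ on holomorphic functions.

The surface is parametrized conformally by $\alpha + W(t,\alpha)$, and $Q$ is the trace of the complex velocity potential. Both $W$ and $Q$ are holomorphic, and they solve
\begin{equation}\label{ww}
\left\{
\begin{aligned}
& W_t + F(1+W_\alpha) = 0,\\
& Q_t + FQ_\alpha - iW + P\left[\frac{|Q_\alpha|^2}{J}\right] = 0,
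\end{aligned}
\right.
\qquad F = P\left[\frac{Q_\alpha - \bar Q_\alpha}{J}\right], \quad J = |1+W_\alpha|^2.
\end{equation}
The differentiated variables are
\[
\W = W_\alpha, \qquad R = \frac{Q_\alpha}{1+W_\alpha}.
\]
We write $\H = L^2\times \dot H^{\frac12}$, and $\H^1$ for the pairs which lie in $\H$ together with their first derivatives. We also write $H^\infty = \bigcap_k H^k$.

\begin{theorem}[\cite{HIT}]\label{t:lwp}
Let $(W,Q)(0) \in H^\infty$ be holomorphic, with $\|\W(0)\|_{L^\infty} < \frac12$. Then \eqref{ww} has a local solution which is $C^1$ in time with values in $H^\infty$. It can be continued as long as $\|\W\|_{L^\infty}\le \frac12$ and $\|\W\|_{H^2}+\|R\|_{H^2}$ stays bounded.
\end{theorem}

This is a weak form of \cite[Theorem 1]{HIT}; see Section 4 there for data in inhomogeneous Sobolev spaces. That result concerns the closed system for $(\W,R)$. Since $W_t$ and $Q_t - iW$ are expressed by \eqref{ww} in terms of $(\W,R)$, the pair $(W,Q)$ is recovered by integration in time.

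\subsection{The NLS approximation}

Let $U$ solve
\begin{equation}\label{nls}
\Big(i\partial_t + \frac18\partial_x^2\Big)U = -\frac12 U|U|^2, \qquad U(0) = U_0,
\end{equation}
and form the wave packet
\begin{equation}\label{Y}
Y^\epsilon(t,\alpha) = \epsilon\, e^{i(t-\alpha)}\, U\big(\epsilon^2 t,\epsilon(\alpha - \tfrac t2)\big).
\end{equation}
The main theorem of \cite{IT} is the following.

\begin{theorem}\label{t:main}
Let $U_0\in H^3$ and $T>0$. There is $\epsilon_0 = \epsilon_0(\|U_0\|_{H^3},T)>0$ such that for $0<\epsilon<\epsilon_0$ the system \eqref{ww} has a solution in $\{|t|\le T\epsilon^{-2}\}$ which satisfies
\begin{align}
\|(W - Y^\epsilon, Q - Y^\epsilon)\|_{\H} &\lesssim \epsilon^{\frac32}, \label{err-lo}\\
\|(\W + iY^\epsilon, R + iY^\epsilon)\|_{\H^1} &\lesssim \epsilon^{\frac32}. \label{err-hi}
\end{align}
\end{theorem}

In \cite{IT} the second bound is printed with $-iY^\epsilon$. This is a misprint: since $\partial_\alpha Y^\epsilon \approx -iY^\epsilon$, only the sign above is compatible with \eqref{err-lo}. That paper also has a separate result on rough perturbations of the data, which we do not revisit.

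Our proof has three ingredients.

\begin{itemize}
\item The projected form \eqref{proj} of the equations. It involves two operators $\D$ and $\L$ whose commutator has quadratic size. This structure is due to Wu \cite[Section 2]{Wu2}. The energy that we use with it comes from \cite{Wu1,HIT}.

\item The unknown $\theta = Q - W$. A wave of permanent form with speed $c$ satisfies $Q_\alpha = cW_\alpha$, and our packet has phase velocity $1$, so $\theta$ should be small. The new observation is that $[\D,\L]$ has a factor of $\theta$ in every term. As a result $\theta$ solves a wave equation whose source is linear in $\theta$, with coefficients of size $\epsilon^2$.

\item The quadratic normal form of \cite{HIT,IT}, applied only at unit frequency. It is followed by the usual Gronwall argument for cubic problems, as in \cite{KSM}.
\end{itemize}

To describe the steps, let $\Pi$ be the sharp Fourier projection onto $|\xi+1|\le\frac14$, and set
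\[
y = \Pi Y^\epsilon.
\]
We take for $(W,Q)$ the solution of \eqref{ww} with data
\[
W(0) = Q(0) = y(0).
\]
Fix an integer $n \ge 4$ and let $m = n-\frac12$. The choice $n=4$ is enough for Theorem~\ref{t:main}. Implicit constants depend only on $n$, $T$ and $\|U_0\|_{H^3}$, and $\epsilon$ is small in terms of these. We work on a time interval $0\in I\subset\{|t|\le T\epsilon^{-2}\}$ on which the solution exists and satisfies the bootstrap assumption
\begin{equation}\label{boot}
\|W - y\|_{H^{m+1}} + \|R+iy\|_{H^n}\le\epsilon .
\end{equation}
The first step shows that the solution stays concentrated at frequency $-1$, on one branch of the dispersion relation.

\begin{proposition}\label{p:conc}
Assume \eqref{boot}. Then on $I$ we have
\begin{equation}\label{conc}
\||D|^{\frac12}(Q-W)\|_{H^n} + \|R+iW\|_{H^n} + \|(D+1)W\|_{H^m}\lesssim\epsilon^{\frac32}.
\end{equation}
\end{proposition}

The second step identifies the envelope.

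\begin{proposition}\label{p:env}
Assume \eqref{boot}. Then on $I$ we have
\begin{equation}\label{env}
\|W - y\|_{H^{m+1}} + \|R+iy\|_{H^n}\lesssim\epsilon^{\frac32}.
\end{equation}
\end{proposition}

Section~\ref{s:trunc} contains elementary bounds for $y$ and for products. In Section~\ref{s:theta} we derive the equation for $\theta$. The two propositions are proved in Sections~\ref{s:energy} and \ref{s:nf}, and Theorem~\ref{t:main} is deduced in Section~\ref{s:end}.

\section{The NLS truncation and product bounds}\label{s:trunc}

As is customary in modulation theory, we measure the packet in a Fourier $L^1$ norm and the error in a Sobolev norm. For $s \ge 0$ we combine the two in
\[
\|f\|_{X^s} = \inf_{f = f_1+f_2}\ \|\la\xi\ra^s\hat f_1\|_{L^1} + \|f_2\|_{H^s}.
\]
The projections $P$, $\bar P$ and complex conjugation are bounded on $X^s$, and $\partial_\alpha$ maps $X^{s+1}$ to $X^s$. Also $\|f\|_{L^\infty}\lesssim\|\hat f\|_{L^1}\lesssim\|f\|_{X^1}$.

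\begin{lemma}\label{l:prod}
Let $0\le s\le\sigma$ and $\sigma\ge1$. Then
\begin{equation}\label{prod}
\|fg\|_{H^s}\lesssim\|f\|_{X^\sigma}\|g\|_{H^s},\qquad \|fg\|_{X^\sigma}\lesssim\|f\|_{X^\sigma}\|g\|_{X^\sigma}.
\end{equation}
If $g$ is antiholomorphic, then $P[fg] = P[(Pf)g]$ and
\begin{gather}
\|P[fg]\|_{H^s}\lesssim\|f\|_{H^s}\|g\|_{X^1},\qquad \|P[fg]\|_{X^s}\lesssim\|f\|_{X^s}\|g\|_{X^1},\label{han1}\\
\|P[fg]\|_{H^s}\lesssim\|f\|_{X^\sigma}\|g\|_{H^{s+1-\sigma}}.\label{han2}
\end{gather}
\end{lemma}

\begin{proof}
For \eqref{prod}, split the factors as in the definition of $X^\sigma$, and use Young's inequality and the product rule $H^\sigma\cdot H^s\subset H^s$.

In $P[fg]$ the output frequency is $\xi = \eta+\zeta\le0$, where $\eta$ is the frequency of $f$ and $\zeta\ge0$ that of $g$. Hence $\eta \le 0$ and $|\xi|,|\zeta|\le|\eta|$, so that
\[
\la\xi\ra^s\le\la\eta\ra^s\le\la\eta\ra^\sigma\la\zeta\ra^{s-\sigma}.
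\]
Young's inequality now gives \eqref{han1}. It also gives \eqref{han2}, because the $L^1$ and $L^2$ norms of $\la\zeta\ra^{s-\sigma}\hat g$ are both controlled by $\|g\|_{H^{s+1-\sigma}}$.
\end{proof}

The equation \eqref{nls} is globally well-posed in $H^3$, and $\|U(t)\|_{H^3}\lesssim1$ for $|t|\le T$; see \cite[Chapter 3]{Tao}. (Mass and energy conservation bound $U$ in $H^1\subset L^\infty$, and then Gronwall's inequality applies in $H^3$.) By scaling, for $|t|\le T\epsilon^{-2}$,
\[
\|\widehat{Y^\epsilon}\|_{L^1}\lesssim\epsilon,\qquad \|(D+1)^jY^\epsilon\|_{L^2}\lesssim\epsilon^{j+\frac12},\quad 0\le j\le3.
\]
Hence, for each fixed $s \geq 0$,
\begin{equation}\label{y-bd}
\|y\|_{X^s}\lesssim\epsilon,\quad \|y\|_{H^s}\lesssim\epsilon^{\frac12},\quad \|(D+1)y\|_{H^s}\lesssim\epsilon^{\frac32},\quad \|Y^\epsilon - y\|_{H^3}\lesssim\epsilon^{\frac72}.
\end{equation}
By \eqref{nls} and \eqref{Y},
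\[
(\partial_t - i\omega_0(D))Y^\epsilon = \frac i2Y^\epsilon|Y^\epsilon|^2,\qquad \omega_0(\xi) = 1-\frac12(\xi+1)-\frac18(\xi+1)^2 .
\]
We apply $\Pi$ and use that $\omega_0(\xi) = |\xi|^{\frac12}+O(|\xi+1|^3)$ near $\xi=-1$. This gives
\begin{equation}\label{y-eq}
(\partial_t - i|D|^{\frac12})y = \frac i2\Pi(y|y|^2) + O_{L^2}(\epsilon^{\frac72}).
\end{equation}
Finally, at $t=0$ we have $R + iy = i(D+1)y - y_\alpha^2/(1+y_\alpha)$. So \eqref{prod} and \eqref{y-bd} yield
\begin{equation}\label{data}
\|(R+iy)(0)\|_{H^n}\lesssim\epsilon^{\frac32}.
\end{equation}

\section{The equation for $Q-W$}\label{s:theta}

This section is purely algebraic. We set
\[
V = \frac{\W}{1+\W},\qquad \mu = \frac1J = |1-V|^2,\qquad \rho = 1-\mu,\qquad S = R-V = (1-V)\theta_\alpha .
\]
As in \cite{HIT}, the advection velocity $b$, the frequency shift $a$ and the material derivative are
\[
b = 2\Re P[\mu Q_\alpha] = 2\Re (R - P[R\bar V]),\qquad a = 2\Im P[R\bar R_\alpha],\qquad D_t = \partial_t+b\partial_\alpha.
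\]
Since $\mu W_\alpha = V-|V|^2$, we have
\begin{equation}\label{beta}
\rho = 2\Re P[\mu W_\alpha],\qquad \beta := b-\rho = 2\Re P[\mu\theta_\alpha].
\end{equation}
Using $F = b-\mu\bar Q_\alpha$, we rewrite \eqref{ww} as
\begin{equation}\label{mat}
D_tW = \bar R-b,\qquad D_tQ = iW+\bar P[|R|^2].
\end{equation}
On holomorphic functions we define
\[
\D f = f_t+P[bf_\alpha],\qquad \L f = iP[\mu f_\alpha],\qquad \A f = iP[(1+a)\mu f_\alpha].
\]
Applying $P$ to \eqref{mat}, and $\bar P$ to its second equation, we obtain
\begin{equation}\label{proj}
\D W = i\L Q,\qquad \D Q = iW,\qquad \bar P[bQ_\alpha] = \bar P[|R|^2].
\end{equation}

The first equation in \eqref{mat} also gives $D_t\W = \bar R_\alpha-b_\alpha(1+\W)$, and therefore
\begin{equation}\label{Dmu}
D_t\mu = \mu(b_\alpha-M),\qquad M := 2\Re\big((1-V)\bar R_\alpha\big)-b_\alpha.
\end{equation}
We insert the formula for $b$ and use $\Re(V\bar R_\alpha) = \Re P[V\bar R_\alpha+\bar VR_\alpha]$. Then we substitute $V = R-S$. This shows that
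\begin{equation}\label{M}
M = 2\Re P[R\bar V_\alpha-V\bar R_\alpha] = 2\Re P[S\bar R_\alpha-R\bar S_\alpha].
\end{equation}

Next we compute commutators. For holomorphic $f$, writing the inner projections as $I - \bar P$ gives
\[
[Pc\,\partial_\alpha,Pd\,\partial_\alpha]f = P[(cd_\alpha-dc_\alpha)f_\alpha]+\Gamma(c,d)f,
\]
where
\[
\Gamma(c,d)f = P\big[d\,\partial_\alpha\bar P[cf_\alpha]\big]-P\big[c\,\partial_\alpha\bar P[df_\alpha]\big].
\]
The form $\Gamma$ is bilinear and antisymmetric, and it vanishes when $c$ or $d$ is constant. Since $\mu = 1-b+\beta$, we have $\Gamma(b,\mu) = \Gamma(b,\beta)$. Together with \eqref{Dmu} this yields
\begin{align}
[\D,\L]f &= -iP[\mu Mf_\alpha]+i\Gamma(b,\beta)f,\label{DL}\\
[\A,\L]f &= P[\mu^2a_\alpha f_\alpha]-\Gamma(\rho,a\mu)f.\label{AL}
\end{align}
By \eqref{beta} and \eqref{M}, each term in \eqref{DL} contains a factor of $\theta_\alpha$, through $\beta$ or $S$.

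\begin{lemma}\label{l:theta}
Let $M_1 = M-S\bar R_\alpha$. Then
\begin{equation}\label{theta}
(\D^2+\A)\theta = N,\qquad N := -P\big[b\,\partial_\alpha\bar P[\beta Q_\alpha]\big]-P[(1-\bar V)RM_1].
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{proj} we have $(\D^2+\L)Q = 0$ and $(\D^2+\L)W = i[\D,\L]Q$. So \eqref{DL} gives
\[
(\D^2+\L)\theta = -P[\mu MQ_\alpha]+P\big[\beta\,\partial_\alpha\bar P[bQ_\alpha]\big]-P\big[b\,\partial_\alpha\bar P[\beta Q_\alpha]\big].
\]
In the first term we use
\[
\mu MQ_\alpha = (1-\bar V)RM = (1-\bar V)RM_1+R\bar R_\alpha\,\mu\theta_\alpha.
\]
In the second term we may replace $\beta$ by $\mu\theta_\alpha$, which has the same holomorphic part. By \eqref{proj} we may also replace $bQ_\alpha$ by $|R|^2$. Thus
\[
(\D^2+\L)\theta = P\Big[\mu\theta_\alpha\big(\partial_\alpha\bar P[|R|^2]-R\bar R_\alpha\big)\Big]+N.
\]
The inner bracket equals $\bar P[\bar RR_\alpha]-P[R\bar R_\alpha] = -ia$, and \eqref{theta} follows.
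\end{proof}

\section{Energy estimates}\label{s:energy}

Here we prove Proposition~\ref{p:conc}. Let
\[
\phi = \D\theta,\qquad \delta(t) = \|\phi\|_{H^n}+\||D|^{\frac12}\theta\|_{H^n}.
\]

\subsection{Bounds for the coefficients and the source}

By \eqref{boot} and \eqref{y-bd},
\begin{equation}\label{WR}
\|W\|_{X^{m+1}}+\|R\|_{X^n}\lesssim\epsilon,\qquad \|W\|_{H^{m+1}}+\|R\|_{H^n}\lesssim\epsilon^{\frac12}.
\end{equation}
As $X^m$ is an algebra, the functions $V$, $Q_\alpha$, $\rho$, $S$ and $\beta$ are $O(\epsilon)$ in $X^m$. Applying \eqref{han1} to the formulas for $b$ and $a$ and to \eqref{M}, we get
\begin{equation}\label{coef}
\|b\|_{X^n}\lesssim\epsilon,\qquad \|a\|_{X^n}+\|M\|_{X^m}\lesssim\epsilon^2.
\end{equation}
By \eqref{proj}, $W_t$ and $Q_t$ are $O(\epsilon)$ in $X^m$. Hence $R_t = (1-V)(Q_{\alpha t}-RW_{\alpha t})$ is $O(\epsilon)$ in $X^2$, and
\begin{equation}\label{Dta}
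\|D_ta\|_{L^\infty}\lesssim\epsilon^2.
\end{equation}

\begin{lemma}\label{l:comm}
For holomorphic $f$ and $s \in \{0,\frac12\}$ we have
\begin{align*}
\|(\L^n-|D|^n)f\|_{H^s}&\lesssim\epsilon\,\|f_\alpha\|_{H^{s+n-1}},\\
\|[\D,\L^n]f\|_{H^s}&\lesssim\epsilon^2\|f_\alpha\|_{H^{s+n-1}},\\
\|[\A,\L^n]f\|_{L^2}&\lesssim\epsilon^2\|f_\alpha\|_{H^{n-1}}.
\end{align*}
\end{lemma}

\begin{proof}
Let $0\le r\le m$. We apply \eqref{han2} with $\sigma = m\ge2$ to the outer product in $\Gamma$, and \eqref{prod} to the inner one. This gives
\[
\|\Gamma(c,d)f\|_{H^r}\lesssim\|c\|_{X^m}\|d\|_{X^m}\|f_\alpha\|_{H^r}.
\]
Now $(\L-|D|)f = -iP[\rho f_\alpha]$. So by \eqref{DL} and \eqref{coef},
\[
\|(\L-|D|)f\|_{H^r}\lesssim\epsilon\|f_\alpha\|_{H^r},\qquad \|[\D,\L]f\|_{H^r}\lesssim\epsilon^2\|f_\alpha\|_{H^r}.
\]
By \eqref{AL} the second bound also holds for $[\A,\L]$, provided that $r\le n-1$. It remains to expand
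\[
[\D,\L^n] = \sum_{j=0}^{n-1}\L^j[\D,\L]\L^{n-1-j},
\]
and likewise $[\A,\L^n]$ and $\L^n-|D|^n$. Only exponents $s \le r\le s+n-1$ occur, and these lie in the allowed ranges.
\end{proof}

\begin{lemma}\label{l:N}
We have $\|N\|_{H^n}\lesssim\epsilon^2\delta$.
\end{lemma}

\begin{proof}
First, $\|S\|_{H^m}+\|\beta\|_{H^m}\lesssim\|\theta_\alpha\|_{H^m}\le\delta$. Below we use \eqref{han2} with $s=\sigma=n$. The first term in $N$ is bounded by
\[
\|b\|_{X^n}\|\beta Q_\alpha\|_{H^2}\lesssim\epsilon^2\delta.
\]
For the second term, \eqref{M} shows that $PM_1 = -P[R\bar S_\alpha]$ and that
\[
\|PM_1\|_{H^n}+\|M_1\|_{H^1}\lesssim\|R\|_{X^n}\|S\|_{H^2}\lesssim\epsilon\delta.
\]
Hence $P[RM_1] = R\,PM_1+P[R\,\bar PM_1]$ is $O(\epsilon^2\delta)$ in $H^n$. By \eqref{han1}, so is
\[
P[(1-\bar V)RM_1] = P\big[(1-\bar V)P[RM_1]\big].\qedhere
\]
\end{proof}

\subsection{The linear equation}

Let $\gamma = (1+a)\mu$, so that $\gamma - 1$ is $O(\epsilon)$ in $X^m$. For holomorphic $u$, $v$ define
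\[
E(u,v) = \int \gamma^{-1}|v|^2+iu_\alpha\bar u\ d\alpha\approx\|(v,u)\|_\H^2.
\]

\begin{lemma}\label{l:lin}
Let $u$, $v$ be smooth holomorphic solutions of
\[
\D u = v+f,\qquad \D v+\A u = g.
\]
Then
\[
\Big|\frac d{dt}E(u,v)\Big|\lesssim\epsilon^2E(u,v)+E(u,v)^{\frac12}\|(g,f)\|_\H.
\]
\end{lemma}

\begin{proof}
The integral $\int iu_\alpha\overline{P[bu_\alpha]}\,d\alpha = i\int b|u_\alpha|^2\,d\alpha$ is imaginary, so
\[
\frac d{dt}\int iu_\alpha\bar u\,d\alpha = 2\Re\int iu_\alpha(\bar v+\bar f)\,d\alpha.
\]
Without the projection, the second equation reads
\[
D_tv+i\gamma u_\alpha = g+k,\qquad k = \bar P[bv_\alpha+i(\gamma-1)u_\alpha].
\]
By the conjugate of \eqref{han2} with $s=0$ and $\sigma=2$, we have $\|k\|_{L^2}\lesssim\epsilon E^{\frac12}$. Next, \eqref{Dmu} gives
\[
\partial_t\gamma^{-1}+\partial_\alpha(b\gamma^{-1}) = \gamma^{-1}\Big(M-\frac{D_ta}{1+a}\Big),
\]
which is $O(\epsilon^2)$ in $L^\infty$ by \eqref{coef} and \eqref{Dta}. Therefore
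\[
\frac d{dt}\int\gamma^{-1}|v|^2\,d\alpha = 2\Re\int\big(-iu_\alpha+\gamma^{-1}g+\gamma^{-1}k\big)\bar v\,d\alpha+O(\epsilon^2E).
\]
When we add the two identities, the terms $iu_\alpha\bar v$ cancel. Since $k$ is orthogonal to $v$, its contribution is $2\Re\int(\gamma^{-1}-1)k\bar v\,d\alpha = O(\epsilon^2E)$.
\end{proof}

\subsection{Proof of Proposition~\ref{p:conc}}

By the first bound in Lemma~\ref{l:comm},
\[
\mathcal E := E(\theta,\phi)+E(\L^n\theta,\L^n\phi)\approx\delta^2.
\]
By Lemma~\ref{l:theta}, the pair $(\theta,\phi)$ solves the system in Lemma~\ref{l:lin} with $f=0$ and $g=N$. The pair $(\L^n\theta,\L^n\phi)$ solves it with
\[
f = [\D,\L^n]\theta,\qquad g = \L^nN+[\D,\L^n]\phi+[\A,\L^n]\theta.
\]
In both cases $\|(g,f)\|_\H\lesssim\epsilon^2\delta$, by Lemmas~\ref{l:comm} and \ref{l:N}. Thus $|\frac{d}{dt}\mathcal E|\lesssim\epsilon^2\mathcal E$, and so $\delta(t)\lesssim\delta(0)$ on $I$.

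From \eqref{proj}, \eqref{han1} and \eqref{WR} we obtain
\[
\phi = R+iW-P[R\bar V] = R+iW+O_{H^n}(\epsilon^{\frac32}).
\]
Since $\theta(0)=0$, this and \eqref{data} show that $\delta(0)\lesssim\epsilon^{\frac32}$. Hence $\delta\lesssim\epsilon^{\frac32}$ on $I$, which gives the first two bounds in \eqref{conc}. The third follows from these and \eqref{WR}, because
\[
i(D+1)W = (R+iW)+R\W-\theta_\alpha.
\]
\qed

\section{Normal forms and the NLS equation}\label{s:nf}

We now prove Proposition~\ref{p:env}. Let
\[
\kappa(t) = \epsilon^{\frac32}+\|W-y\|_{L^2}.
\]
By \eqref{conc} we have $\|(1-\Pi)W\|_{H^{m+1}}\lesssim\epsilon^{\frac32}$. Since $y = \Pi y$, it follows that
\begin{equation}\label{kappa}
\|W-y\|_{H^{m+1}}+\|R+iy\|_{H^n}\lesssim\kappa .
\end{equation}
So it suffices to show that $\kappa\lesssim\epsilon^{\frac32}$.

By \eqref{proj},
\[
G := W_t+Q_\alpha = P[\rho Q_\alpha-bW_\alpha],\qquad K := Q_t-iW = -P[bQ_\alpha].
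\]
With $h = 2\Re W$, the normal form variables of \cite{HIT,IT} are
\[
\tW = W-P[hW_\alpha],\qquad \tQ = Q-P[hQ_\alpha].
\]
Differentiating these, we find
\begin{equation}\label{nf}
\left\{
\begin{aligned}
\tW_t+\tQ_\alpha &= \tG := -P\big[(b+h_t)W_\alpha+(h_\alpha-\rho)Q_\alpha+hG_\alpha\big],\\
\tQ_t-i\tW &= \tK := -P\big[(b+h_t)Q_\alpha+hK_\alpha\big].
\end{aligned}
\right.
\end{equation}
The first equation in \eqref{proj} and the first identity in \eqref{beta} give
\[
b+h_t = -2\Re P[bW_\alpha],\qquad h_\alpha-\rho = 2\Re P[\rho W_\alpha].
\]
Thus $\tG$ and $\tK$ are exactly trilinear in $h$, $W_\alpha$, $Q_\alpha$, $b$ and $\rho$, with at most one further derivative. These five functions are $O(\epsilon)$ in $X^2$. By \eqref{kappa}, \eqref{y-bd} and the bound $\|\theta_\alpha\|_{H^2} + \|\beta\|_{H^2}\lesssim\epsilon^{\frac32}$, up to errors $O_{H^2}(\kappa)$ we have
\[
h\approx y+\bar y,\qquad W_\alpha\approx Q_\alpha\approx-iy,\qquad b\approx\rho\approx i(\bar y-y).
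\]
By \eqref{prod}, making these replacements changes $\tG$ and $\tK$ by $O_{L^2}(\epsilon^2\kappa)$.

Under the replacements, each of $P[bW_\alpha]$, $P[bQ_\alpha]$, $P[\rho W_\alpha]$ and $P[\rho Q_\alpha]$ becomes
\[
B = P[|y|^2]-y^2 .
\]
So $\tG$ becomes $0$, and $\tK$ becomes $P[-iy(B+\bar B)+(y+\bar y)B_\alpha]$. Here
\[
B+\bar B = |y|^2-y^2-\bar y^2,\qquad B_\alpha = 2iy^2+O_{L^2}(\epsilon^{\frac52}),
\]
where the second relation uses $y_\alpha = -iy+O_{L^2}(\epsilon^{\frac32})$. We conclude that
\begin{equation}\label{cubic}
\tG = O_{L^2}(\epsilon^2\kappa),\qquad \tK = iP\big[y|y|^2+3y^3+y\bar y^2\big]+O_{L^2}(\epsilon^2\kappa).
\end{equation}

Now consider
\[
z = \frac12\Pi\big(\tW+|D|^{\frac12}\tQ\big).
\]
The terms $y^3$ and $y\bar y^2$ have frequencies in $[-\frac{15}4,-\frac94]$ and $[\frac14,\frac74]$, so $\Pi$ annihilates them. For the remaining term,
\[
(D+1)(y|y|^2) = 2|y|^2(D+1)y-y^2\,\overline{(D+1)y} = O_{L^2}(\epsilon^{\frac72}),
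\]
so $|D|^{\frac12}\Pi(y|y|^2) = \Pi(y|y|^2) + O_{L^2}(\epsilon^{\frac72})$. Hence \eqref{nf} and \eqref{cubic} give
\[
(\partial_t-i|D|^{\frac12})z = \frac12\Pi\big(\tG+|D|^{\frac12}\tK\big) = \frac i2\Pi(y|y|^2)+O_{L^2}(\epsilon^2\kappa).
\]
Subtracting \eqref{y-eq}, we arrive at
\begin{equation}\label{z-y}
\|(\partial_t-i|D|^{\frac12})(z-y)\|_{L^2}\lesssim\epsilon^2\kappa.
\end{equation}

It remains to compare $z$ with $W$. By \eqref{WR}, both $\tW-W$ and $\tQ-Q$ are $O_{L^2}(\epsilon^{\frac32})$. By \eqref{conc}, so are $\Pi|D|^{\frac12}(Q-W)$, $\Pi(|D|^{\frac12}-1)W$ and $(1-\Pi)W$. Therefore
\[
\|z-W\|_{L^2}\lesssim\epsilon^{\frac32}.
\]
As $W(0)=y(0)$ and $e^{it|D|^{1/2}}$ is unitary, integrating \eqref{z-y} yields
\[
\kappa(t)\lesssim\epsilon^{\frac32}+\epsilon^2\Big|\int_0^t\kappa(\tau)\,d\tau\Big|.
\]
Gronwall's inequality gives $\kappa\lesssim\epsilon^{\frac32}$ on $I$. \qed

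\section{Proof of Theorem~\ref{t:main}}\label{s:end}

By Theorem~\ref{t:lwp} and \eqref{data}, the solution exists and satisfies \eqref{boot} near $t=0$. Let $I$ be the largest subinterval of $\{|t|\le T\epsilon^{-2}\}$ containing $0$ on which this is true. By \eqref{WR} and Theorem~\ref{t:lwp}, the solution extends past the endpoints of $I$. By Proposition~\ref{p:env}, the left side of \eqref{boot} is at most $C\epsilon^{\frac32}\le\frac12\epsilon$ on $I$, once $\epsilon$ is small. By continuity, $I$ is the whole interval.

Thus \eqref{conc} and \eqref{env} hold for $|t|\le T\epsilon^{-2}$. Write
\[
Q-y = (Q-W)+(W-y),\qquad \W+iy = (W-y)_\alpha+i(D+1)y.
\]
Together with \eqref{y-bd}, this gives \eqref{err-lo} and \eqref{err-hi} with $y$ in place of $Y^\epsilon$. Since $\|Y^\epsilon-y\|_{H^3}\lesssim\epsilon^{\frac72}$, the theorem follows. \qed

\end{document}
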